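\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Curves of genus twelve over the field of two elements]
{A curve of genus twelve over the field of two elements\\
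has at most fourteen points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Class field theory gives a curve of genus $12$ over $\FF_2$ with $14$ rational
points, and the explicit formulas leave room for one with $15$. This has been
the smallest genus for which the maximum over $\FF_2$ was unknown. We prove that
the maximum is $14$. Howe and Lauter showed that the Jacobian of a curve with
$15$ points would lie in one of three isogeny classes. In each case we find,
over $\Fbar_2$, an abelian surface in the Jacobian on which the canonical
polarization has small degree, and the adjunction formula on the dual surface
leads to a contradiction.
\end{abstract}

\maketitle

\section{Introduction}

Weil proved that a curve\footnote{All curves are smooth, projective and
geometrically irreducible, except where we say that they may be singular.}
of genus $g$ over $\FF_q$ has at most $q+1+2g\sqrt q$ rational points. In the
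early 1980s Ihara~\cite{Ihara} and Serre~\cite{Serre1983} showed that this bound
is far from the truth when $g$ is large compared to $q$, and since then a good
deal of effort has gone into finding the true maximum $N_q(g)$. The field
$\FF_2$ was the first to be studied in detail. Serre bounded $N_2(g)$ from above
by explicit formulas and from below by class field theory, and found that the
two bounds often meet. When they do not, one can list the zeta functions that a
curve attaining the upper bound could have, and try to show that none of them
comes from a Jacobian. Serre proved that $N_2(7)=10$ in this
way~\cite[\S7.2]{Serre2020}, and the strategy was developed much further by
Lauter~\cite{Lauter2000} and by Howe and Lauter~\cite{HL2003,HL2012}.

The known bounds are collected in the tables of van der Geer and van der
Vlugt~\cite{GV} and in their online successor~\cite{manypoints}. For
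$g=1,\dots,11$ the values of $N_2(g)$ are
\[
5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 10,\ 11,\ 12,\ 13,\ 14.
\]
The first gap is at $g=12$. A curve with $14$ points is known, while
Oesterl\'e's optimization of the explicit formulas~\cite[Chapter~VI]{Serre2020}
gives $N_2(12)\le15$. Howe and Lauter~\cite[Theorem~7.1]{HL2012} reduced the
number of possible zeta functions for a curve with $15$ points to three, and
Howe's survey~\cite{HoweSurvey} singles out the existence of such a curve as an
open question. We show that there is none.

\begin{theorem}\label{T:main}
The maximum number of rational points on a curve of genus $12$ over $\FF_2$ is
$N_2(12)=14$.
\end{theorem}

The methods of~\cite{HL2003,HL2012} start from an abelian subvariety of the
Jacobian on which the canonical polarization has small degree, and they typically
deduce that the curve has an involution or a map of low degree to an elliptic
curve. We instead map the curve to an abelian surface and compare its genus with
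the self-intersection of the image. Section~\ref{S:genus} gives the resulting
inequality, which holds over every finite field and is enough to exclude one of
the three zeta functions. The other two force the Jacobian to contain a simple
abelian threefold with multiplication by the seventh roots of unity. Over
$\Fbar_2$ this threefold becomes the cube of an elliptic curve, so it contains
many surfaces that are not defined over $\FF_2$. In Section~\ref{S:threefold} we
determine its polarization and find a surface to which the inequality applies.
Section~\ref{S:upper} deduces that $N_2(12)\le14$, and Section~\ref{S:lower}
recalls a curve with $14$ points.

The theorem of Howe and Lauter, which we quote as Theorem~\ref{T:HL}, rests on a
computer enumeration. All of our own calculations can be checked by hand. We
have not tried the method on the other open entries of the tables, since each of
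them would first need an enumeration of its own.

\section{Bounding the genus}\label{S:genus}

Throughout, $J$ denotes the Jacobian of a curve $C$, and
$\lambda\colon J\to\widehat J$ is its canonical principal polarization. The
basic inequality is part (c) of the next statement.

\begin{proposition}\label{P:surface}
Let $C$ be a curve over a field $k$ that is finite or algebraically closed. Let
$S$ be an abelian surface over $k$ and let $\iota\colon S\to J$ be a
homomorphism with finite kernel. Write the degree of the polarization
$\mu=\widehat\iota\,\lambda\,\iota$ as $d^2$, with $d>0$. Then there are a curve
$D$ over $k$ and a finite morphism $C\to D$, of degree $\delta$ say, such that
\begin{itemize}
\item[(a)] $\mu$ is divisible by $\delta$ in $\Hom(S,\widehat S)$, and so
$\delta^2$ divides $d$\textup{;}
\item[(b)] $S$ is isogenous to an abelian subvariety of $\Jac D$\textup{;}
\item[(c)] the genus of $D$ is at most $1+d/\delta^2$.
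\end{itemize}
In particular, if $\mu$ is divisible by no integer greater than $1$, then the
genus of $C$ is at most $d+1$.
\end{proposition}

The ingredients are classical. The proof uses the endomorphism that
Morikawa~\cite{Morikawa} and Matsusaka~\cite{Matsusaka} attach to a pair of
cycles on an abelian variety. For smooth curves on complex abelian surfaces,
compare Birkenhake and Lange~\cite[Proposition~4.3]{BL}. We give the argument in
full because we need it in characteristic $2$, for maps that may be inseparable
and may have singular image.

\begin{proof}
Let $X=\widehat S$, so that $\Pic^0X=S$. A morphism $\psi$ from a curve $D$ to
$X$ induces homomorphisms $\psi^*\colon S\to\Jac D$ and
$\psi_*\colon\Jac D\to X$. The second sends the class of $\sum n_iP_i$ to the
point $\sum n_i\psi(P_i)$.

Our hypothesis on $k$ ensures that $C$ has a divisor of degree $1$. This gives
an embedding $j\colon C\to J$, and $j^*\colon\widehat J\to J$ is equal to
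$-\lambda^{-1}$ by~\cite[Lemma~6.9]{Milne}. Put
$\varphi=\widehat\iota\,\lambda\,j\colon C\to X$. Then
$\varphi_*=\widehat\iota\,\lambda$ and $\varphi^*=-\iota$, so $\varphi$ is not
constant and $\mu=-\varphi_*\varphi^*$. Let $\Gamma\subset X$ be the image of
$\varphi$, a possibly singular curve, and let $D$ be its normalization. Then
$\varphi=\psi\rho$, where $\rho\colon C\to D$ is finite of some degree $\delta$
and $\psi\colon D\to X$ is birational onto $\Gamma$. Whether or not $\rho$ is
separable we have $\rho_*\rho^*=\delta$, so
\[
\mu=\delta\mu',\qquad\text{where }\mu'=-\psi_*\psi^*.
\]
Taking degrees gives $d^2=\delta^4\deg\mu'$, which proves (a). Since
$\rho^*\psi^*=-\iota$ has finite kernel, so does $\psi^*$. This proves (b), and
shows that the genus $g_D$ of $D$ is at least $2$.

For (c) we may assume that $k$ is algebraically closed. Write the
self-intersection number of $\Gamma$ as $2n$. By the adjunction formula $\Gamma$
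has arithmetic genus $n+1$, so $n\ge g_D-1\ge1$. It is therefore enough to show
that $\deg\mu'=n^2$.

For $x\in X(k)$ let $\Gamma_x$ be the translate $\Gamma+x$. The homomorphism
$\Phi\colon X\to S$ that sends $x$ to the class of $\Gamma_{-x}-\Gamma$ has
degree $n^2$, by the Riemann--Roch theorem~\cite[\S16]{Mumford}. Note that
$2\Phi(x)=\Phi(x)-\Phi(-x)$ is the class of $\Gamma_{-x}-\Gamma_x$. For a
zero-cycle $Z$ on $X$, let $\Sigma(Z)\in X(k)$ be the sum of its points, counted
with multiplicity. For all $x$ outside a proper closed subset of $X$ we have
$\Gamma_{\pm x}\ne\Gamma$, and then the projection formula for $\psi$ gives
\[
2\mu'\Phi(x)=\psi_*\psi^*(\Gamma_x-\Gamma_{-x})
=\Sigma(\Gamma\cdot\Gamma_x)-\Sigma(\Gamma\cdot\Gamma_{-x}).
\]
The zero-cycle $\Gamma\cdot\Gamma_x$ has degree $2n$ and is the translate by $x$
of $\Gamma_{-x}\cdot\Gamma$, so the right-hand side is $2nx$. As $\End X$ is
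torsion-free, $\mu'\Phi$ is multiplication by $n$. Hence $n^2\deg\mu'=n^4$, as
required.
\end{proof}

To use Proposition~\ref{P:surface} we need subvarieties of $J$ on which $\lambda$
has small degree, and these can be read off from the zeta function. Let $A$ be
an abelian variety of dimension $g$ over $\FF_q$, with Frobenius endomorphism
$F$ and Verschiebung $V=q/F$. The characteristic polynomial of $F$ has the form
$x^gh(x+q/x)$ for a monic $h\in\ZZ[x]$, called the \emph{real Weil polynomial}
of $A$, or of $C$ when $A=\Jac C$. For a prime $\ell\nmid q$, the endomorphism
$F+V$ acts semisimply on the rational Tate module $V_\ell A$, with characteristic
polynomial $h^2$. The Rosati involution of any polarization defined over $\FF_q$
interchanges $F$ and $V$.

The following lemma is a form of the resultant method of Serre and of Howe and
Lauter; compare \cite[Lemma~2.3 and Proposition~2.8]{HL2012}.

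\begin{lemma}\label{L:resultant}
Let $C$ be a curve over $\FF_q$ with real Weil polynomial $h_1h_2$, where $h_1$
and $h_2$ are nonconstant monic polynomials in $\ZZ[x]$ with no common root. Let
$h_0\in\ZZ[x]$ be a monic polynomial with the same set of roots as $h_2$, and put
$r=|\Res(h_1,h_0)|$. Then $J$ has an abelian subvariety $A$ with real Weil
polynomial $h_1$, and the restriction of $\lambda$ to $A$ has degree dividing
$r^2$.
\end{lemma}

\begin{proof}
Let $\beta=h_0(F+V)\in\End J$ and let $A$ be the image of $\beta$. Then
$V_\ell A$ is the $h_1$-primary part of $V_\ell J$ under $F+V$. So $A$ has real
Weil polynomial $h_1$, and the endomorphism $\beta|_A$ of $A$ has degree $r^2$.

Write $\beta=\iota\,p$, where $p\colon J\to A$ is surjective and $\iota$ is the
inclusion, and let $\mu=\widehat\iota\,\lambda\,\iota$. Since $\beta$ is fixed by
the Rosati involution, we have
$\beta=(\lambda^{-1}\widehat p\,)(\widehat\iota\,\lambda)$. The map
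$\widehat\iota\,\lambda\colon J\to\widehat A$ is surjective, so
$\lambda^{-1}\widehat p$ has image $A$ and can be written as $\iota\,\nu$ with
$\nu\colon\widehat A\to A$. It follows that $\beta|_A=\nu\mu$, and so $\deg\mu$
divides $r^2$.
\end{proof}

\begin{corollary}\label{C:quadratic}
In the situation of Lemma~\textup{\ref{L:resultant}}, suppose that $h_1$ has
degree $2$. Then for some positive integer $\delta$ with $\delta^2\mid r$ there is
a morphism of degree $\delta$ from $C$ to a curve over $\FF_q$ whose genus is at
most $1+r/\delta^2$ and whose real Weil polynomial is divisible by $h_1$. In
particular, if $r$ is squarefree then the genus of $C$ is at most $r+1$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:surface} to the surface $A$ of
Lemma~\ref{L:resultant}, for which $d$ divides $r$.
\end{proof}

\section{Finding a surface in a simple threefold}\label{S:threefold}

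This section concerns curves over $\FF_2$ whose real Weil polynomial is divisible
by the irreducible cubic
\[
c=x^3+4x^2+3x-1.
\]

\begin{theorem}\label{T:cubic}
Let $C$ be a curve over $\FF_2$ with real Weil polynomial $c\,h_2$. If
$\Res(c,h_2)=\pm7$ then $C$ has genus at most $8$, and if $\Res(c,h_2)=\pm13$
then $C$ has genus at most $10$.
\end{theorem}

We first fix some notation. Let $\zeta$ be a primitive seventh root of unity, let
$K=\QQ(\zeta)$, and put
\[
\theta_i=\zeta^i+\zeta^{-i}\qquad\text{and}\qquad\eta=\zeta+\zeta^2+\zeta^4.
\]
Then $\theta_i\theta_j=\theta_{i+j}+\theta_{i-j}$ and
$1+\theta_1+\theta_2+\theta_3=0$, while $\eta+\bar\eta=-1$ and $\eta\bar\eta=2$.
The real subfield $K^+$ of $K$ has ring of integers $\ZZ[\theta_1]$, and the
quadratic subfield $K_0=\QQ(\sqrt{-7})$ has ring of integers $\OO=\ZZ[\eta]$.
Both $\OO$ and $\ZZ[\zeta]$ are principal ideal domains. The group $\Gal(K/K_0)$
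restricts isomorphically onto $\Gal(K^+/\QQ)$.

We write $N$ for the norm from $K^+$ to $\QQ$ and $\Tr$ for the trace from $K$ to
$K_0$. Thus
\begin{equation}\label{E:traces}
\Tr1=3,\qquad\Tr\zeta=\Tr\zeta^2=\Tr\zeta^4=\eta,\qquad
\Tr\zeta^3=\Tr\zeta^5=\Tr\zeta^6=\bar\eta.
\end{equation}
The cubic extension $K/K_0$ is totally and tamely ramified above $7$ and is
unramified elsewhere, so its different is generated by the totally positive
element $(1-\zeta)(1-\zeta^{-1})=2-\theta_1$.

The minimal polynomial of $\theta_1$ is $c(x-1)=x^3+x^2-2x-1$. Evaluating it at
$0$, $-1$, $2$ and $-3$, we see that for $i=1,2,3$ the elements $\theta_i$ and
$1+\theta_i$ are units, that $N(2-\theta_i)=7$, and that $N(3+\theta_i)=13$. The
real embeddings of $K^+$ send $\theta_1$ to approximately $1.25$, $-0.45$ and
$-1.80$, so the units $-1$, $\theta_1$ and $1+\theta_1$ have the independent sign
vectors $(-,-,-)$, $(+,-,-)$ and $(+,+,-)$. The group of units of $\ZZ[\theta_1]$
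modulo squares has order $8$, so every totally positive unit is a square.

\begin{proof}[Proof of Theorem~\textup{\ref{T:cubic}}]
Let $r=|\Res(c,h_2)|$, so that $r$ is $7$ or $13$. By Lemma~\ref{L:resultant}
there is an abelian threefold $A\subset J$ with real Weil polynomial $c$, and the
restriction $\mu$ of $\lambda$ to $A$ has degree dividing $r^2$. We will show that
$A$ is geometrically the cube of an elliptic curve, determine the Hermitian
lattice defined by $\mu$, and then choose a sublattice of rank $2$.

\smallskip
\emph{The threefold.} Consider the element
\[
\pi=-\zeta^3\eta=-1-\theta_3\zeta
\]
of $K$. We have $\pi\bar\pi=2$ and $\pi+\bar\pi=-2-\theta_1\theta_3=\theta_1-1$,
which is a root of $c$. The ring $\ZZ[\pi,\bar\pi]$ contains $\ZZ[\theta_1]$, and
therefore also $\zeta=-(1+\pi)/\theta_3$. So $\ZZ[\pi,\bar\pi]=\ZZ[\zeta]$, and
the minimal polynomial of $\pi$ is $x^3c(x+2/x)$, the characteristic polynomial
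of Frobenius on $A$. We may thus identify the subring $\ZZ[F,V]$ of $\End A$ with
$\ZZ[\zeta]$, in such a way that $F=\pi$ and $V=\bar\pi$. The Rosati involution
of $\mu$ acts on this ring as complex conjugation.

The element $\omega=-\zeta^{-3}$ is an automorphism of $A$ of order $14$, defined
over $\FF_2$. Twisting by it, we obtain an abelian threefold $A'$ over $\FF_2$ and
an isomorphism $A'\cong A$ over $\Fbar_2$ that takes the Frobenius endomorphism
of $A'$ to $\omega\pi=\eta$. The characteristic polynomial of Frobenius on $A'$ is
then $(x^2+x+2)^3$, and $A'$ is ordinary.

Let $E$ be the elliptic curve $y^2+xy=x^3+1$ over $\FF_2$. It has $4$ rational
points, so it is ordinary and its Frobenius is a root of $x^2+x+2$. We identify
this Frobenius with $\eta$, so that the endomorphism ring of $E$ over $\Fbar_2$ is
$\OO$. Deligne~\cite{Deligne} constructed a fully faithful functor from ordinary
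abelian varieties over a finite field to free $\ZZ$-modules with a Frobenius
operator, under which a variety of dimension $g$ goes to a module of rank $2g$.
The modules attached to $A'$ and to $E^3$ are both torsion-free of rank $3$ over
the principal ideal domain $\OO$, so $A'\cong E^3$ over $\FF_2$.

From now on we work over $\Fbar_2$. We have shown that there is an isomorphism
$A\cong E^3$ under which the element $\eta$ of $\ZZ[\zeta]$ acts as the scalar
matrix $\eta$.

\smallskip
\emph{The lattice.} We describe $\mu$ by a Hermitian form, as in Serre's appendix
to~\cite{LauterSerre}. Identify each power $E^n$ with its dual by means of the
product polarization. A polarization of $E^n$ is then a positive definite
Hermitian $n\times n$ matrix over $\OO$, and its degree is the square of the
determinant. Let $\Lambda=\Hom(E,A)\cong\OO^3$, with the positive definite
Hermitian form
\[
\langle u,v\rangle=\widehat v\,\mu\,u\in\End E=\OO.
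\]
The matrix of $\mu$ is a Gram matrix for this form. So if $\Lambda^\#$ denotes the
set of $u\in\Lambda\otimes\QQ$ with $\langle u,\Lambda\rangle\subseteq\OO$, then
$[\Lambda^\#:\Lambda]=\deg\mu$.

The ring $\ZZ[\zeta]$ acts on $\Lambda$ through its action on $A$. Because $\eta$
acts as a scalar matrix, this extends the action of $\OO=\End E$. Thus $\Lambda$ is
a torsion-free $\ZZ[\zeta]$-module of rank $1$, and by choosing a generator we
identify it with $\ZZ[\zeta]$. The map $a\mapsto\langle a,1\rangle$ is
$\OO$-linear, so it is given by $a\mapsto\Tr(\gamma a)$ for a unique
$\gamma\in K$. Since the Rosati involution is complex conjugation,
\begin{equation}\label{E:form}
\langle a,b\rangle=\langle a\bar b,1\rangle=\Tr(\gamma a\bar b)
\qquad\text{for all }a,b\in\ZZ[\zeta].
\end{equation}
The form is Hermitian, so $\gamma$ lies in $K^+$, and it is positive definite, so
$\gamma$ is totally positive.

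Put $\alpha=(2-\theta_1)\gamma$. As $2-\theta_1$ generates the different of
$K/K_0$, we have $\Lambda^\#=\alpha^{-1}\ZZ[\zeta]$. This lattice contains
$\Lambda$, so $\alpha$ is a totally positive element of $\ZZ[\theta_1]$, and
$N(\alpha)^2=[\Lambda^\#:\Lambda]=\deg\mu$. Therefore $N(\alpha)$ is $1$ or $r$.

The isometry class of the $\OO$-lattice~\eqref{E:form} does not change if we
multiply $\gamma$ by the square of a unit of $\ZZ[\theta_1]$, or if we replace
$\gamma$ by a conjugate under $\Gal(K/K_0)$. Totally positive units are squares,
and the ideal $(2-\theta_1)$ is stable under the Galois group. Hence the isometry
class depends only on the Galois orbit of the ideal $(\alpha)$ of
$\ZZ[\theta_1]$. This orbit is determined by $N(\alpha)$, because $N(\alpha)$ is
$1$ or a prime and $K^+/\QQ$ is Galois. So $\Lambda$ is isometric to the
lattice~\eqref{E:form} for one of the three values of $\gamma$ in
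Table~\ref{Table:lattices}.

\begin{table}[ht]
\centering
\caption{The three possible lattices. The last column is the determinant of the
Gram matrix of the vectors $1$ and $\zeta$.}
\label{Table:lattices}
\begin{tabular}{cccccc}
\toprule
$N(\alpha)$ & $\alpha$ & $7\gamma$ & $\Tr\gamma$ & $\Tr(\gamma\zeta)$ & $d$\\
\midrule
$1$  & $1$          & $6+3\theta_1+\theta_2$ & $2$ & $1+\eta$  & $4-2=2$\\
$7$  & $2-\theta_1$ & $7$                    & $3$ & $\eta$    & $9-2=7$\\
$13$ & $3+\theta_3$ & $9+\theta_1-2\theta_2$ & $4$ & $1+2\eta$ & $16-7=9$\\
\bottomrule
\end{tabular}
\end{table}

The third column of the table follows from the identities
\begin{align*}
(2-\theta_1)(6+3\theta_1+\theta_2)&=6-\theta_1-\theta_2-\theta_3=7,\\
(2-\theta_1)(9+\theta_1-2\theta_2)&=16-5\theta_1-5\theta_2+2\theta_3
=7(3+\theta_3).
\end{align*}
The fourth follows from $\Tr\theta_1=\Tr\theta_2=-1$. For the first and last
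entries of the fifth, \eqref{E:traces} gives
\begin{align*}
\Tr(6\zeta+3+3\zeta^2+\zeta^3+\zeta^6)&=9+9\eta+2\bar\eta=7(1+\eta),\\
\Tr(9\zeta+1+\zeta^2-2\zeta^3-2\zeta^6)&=3+10\eta-4\bar\eta=7(1+2\eta).
\end{align*}

\smallskip
\emph{The surface.} Let $u,v\in\Hom(E,A)$ correspond to the vectors $1$ and
$\zeta$ under our isometry, and let $\iota\colon E^2\to A\subset J$ be the map
$(P,Q)\mapsto u(P)+v(Q)$. Then $\widehat\iota\,\lambda\,\iota$ is the matrix
\[
\begin{pmatrix}
\Tr\gamma&\Tr(\gamma\zeta)\\[2pt]
\overline{\Tr(\gamma\zeta)}&\Tr\gamma
\end{pmatrix},
\]
whose determinant $d$ is listed in Table~\ref{Table:lattices}. Since $d\ne0$, the
kernel of $\iota$ is finite. If a positive integer $\delta$ divides this matrix,
then $\delta^2$ divides the norm of $\Tr(\gamma\zeta)$, which is $2$ or $7$, and so
$\delta=1$. Proposition~\ref{P:surface}, applied over $\Fbar_2$, now shows that
the genus of $C$ is at most $d+1$. This bound is $3$, $8$ or $10$ according as
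$N(\alpha)$ is $1$, $7$ or $13$, and the theorem follows.
\end{proof}

The first row of Table~\ref{Table:lattices} is the unimodular lattice associated
with the Jacobian of the Klein quartic (see~\cite{Elkies}), and for that lattice
the bound $d+1=3$ is attained.

\section{Excluding fifteen points}\label{S:upper}

We can now prove the upper bound in Theorem~\ref{T:main}. Since the Oesterl\'e
bound is $15$, it amounts to the following statement.

\begin{theorem}\label{T:upper}
No curve of genus $12$ over $\FF_2$ has exactly $15$ rational points.
\end{theorem}

We rely on the following published result.

\begin{theorem}[{Howe and Lauter \cite[Theorem~7.1]{HL2012}}]\label{T:HL}
The real Weil polynomial of a curve of genus $12$ over $\FF_2$ with $15$ rational
points is one of
\begin{align*}
H_1&=(x+1)^2(x+2)^2(x^2-2)(x^2+2x-2)^3,\\
H_2&=(x-1)(x+2)^2(x^3+2x^2-3x-2)(x^3+3x^2-3)(x^3+4x^2+3x-1),\\
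H_3&=(x^2+x-3)(x^3+3x^2-3)(x^3+4x^2+3x-1)(x^4+4x^3+2x^2-5x-3).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{T:upper}}]
We show that none of $H_1$, $H_2$ and $H_3$ is the real Weil polynomial of a curve
$C$ over $\FF_2$.

Suppose that $C$ has real Weil polynomial $H_1$. Apply
Corollary~\ref{C:quadratic} with
\[
h_1=(x+1)^2\qquad\text{and}\qquad h_0=(x+2)(x^2-2)(x^2+2x-2).
\]
Since $h_0(-1)=3$ we have $r=9$, so $\delta$ is $1$ or $3$. If $\delta=1$ then $C$
has genus at most $10$, which is false. If $\delta=3$ then there is a curve $D$
over $\FF_2$ of genus at most $2$ whose real Weil polynomial is divisible by
$(x+1)^2$. This curve has genus exactly $2$, and its Frobenius eigenvalues are
$\eta,\eta,\bar\eta,\bar\eta$. Therefore
\[
\#D(\FF_4)=5-2(\eta^2+\bar\eta^2)=11.
\]
But a curve of genus $2$ is a double cover of $\PP^1$, so it has at most $10$
points over $\FF_4$. This excludes $H_1$.

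The polynomials $H_2$ and $H_3$ are both divisible by the cubic $c$ of
Section~\ref{S:threefold}, and we compute the resultant of $c$ with each of their
other factors. We have
\[
c(1)=7,\qquad c(0)=c(-1)=c(-3)=-1,\qquad c(-2)=1.
\]
So $c$ has resultant $\pm7$ with $x-1$, and resultant $\pm1$ with each of $x$,
$x+1$, $x+2$ and $x+3$. The identities
\begin{align*}
x^3+2x^2-3x-2&=2c-x(x+3)^2,\\
x^3+3x^2-3&=c-(x+1)(x+2),\\
x^4+4x^3+2x^2-5x-3&=xc-(x+1)(x+3)
\end{align*}
then show that $c$ has resultant $\pm1$ with each polynomial on the left. Finally,
$c=(x+3)(x^2+x-3)+(3x+8)$, so
\[
|\Res(c,x^2+x-3)|=|\Res(3x+8,x^2+x-3)|=64-24-27=13.
\]
It follows that $\Res(c,H_2/c)=\pm7$ and $\Res(c,H_3/c)=\pm13$. By
Theorem~\ref{T:cubic}, a curve with real Weil polynomial $H_2$ would have genus at
most $8$, and a curve with real Weil polynomial $H_3$ would have genus at most
$10$. Both polynomials have degree $12$, so neither occurs.
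\end{proof}

\section{Attaining fourteen points}\label{S:lower}

The lower bound in Theorem~\ref{T:main} is not new; see~\cite{GV}. For
completeness we include an example, built by the ray class field method of
Serre~\cite{Serre1983,Serre2020}.

\begin{proposition}\label{P:example}
There is a cyclic cover of $\PP^1$ of degree $7$ over $\FF_2$ that has genus $12$
and at least $14$ rational points.
\end{proposition}

\begin{proof}
Let $m=(t^3+t+1)(t^3+t^2+1)$, and let $L$ be the maximal abelian extension of
$\FF_2(t)$ of conductor dividing $m$ in which the place at infinity splits
completely. Its field of constants is $\FF_2$, and class field theory identifies
its Galois group with
\[
(\FF_2[t]/m)^\times\cong\FF_8^\times\times\FF_8^\times.
\]
The two factors are the inertia groups at the two places dividing $m$, and the
class of $t$ generates the decomposition group $G$ at the place $t=0$. This class
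has order $7$ in each factor, so $G$ has order $7$ and meets both inertia groups
trivially.

The fixed field of $G$ is therefore cyclic of degree $7$ over $\FF_2(t)$. It is
totally and tamely ramified at two places of degree $3$ and is unramified
elsewhere, so its genus $g$ satisfies $2g-2=-14+6\cdot6$. Thus $g=12$. The places
$t=0$ and $t=\infty$ split completely, and they give $14$ rational points.
\end{proof}

Theorem~\ref{T:main} follows from the Oesterl\'e bound, Theorem~\ref{T:upper} and
Proposition~\ref{P:example}.

\end{document}
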